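\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\crit}{\mathfrak{N}}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The critical curve and Minkowski asymptotics\\ for tridiagonal Fibonacci Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fibonacci Jacobi operator with hopping values $1,\p$ and potential values $0,\q$. Its spectrum is known to have Hausdorff dimension one on a nonempty null set of parameters. We show that this set is the curve $|\q|=\p^{-\alpha}|\p^2-1|$, where $\alpha=(3-\sqrt5)/2$, and that the dimension drops linearly away from it. This disproves Yessen's conjecture that the dimension is analytic in the parameters. For all parameters we then find the exact order of the measure of the $\epsilon$-neighborhood of the spectrum. Off the curve it is a power of $\epsilon$ with a logarithmic correction. On the curve it is asymptotic to an explicit multiple of $(\log\epsilon)^{-2}$.

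\vspace{2mm}
2020 Mathematics Subject Classification: 47B36, 28A80, 82B44.

\vspace{2mm}
Keywords: Jacobi operators, Fibonacci Hamiltonians, trace maps, Minkowski content, comb domains.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of the diagonal Fibonacci Hamiltonian is a dynamically defined Cantor set at every nonzero coupling \cite{Cas,DG09,Can,DGY}. In particular, its $\epsilon$-neighborhood has measure of order $\epsilon^{1-d}$, where $d<1$ is its dimension. When both the potential and the hopping are modulated, the Fricke--Vogt invariant depends on the energy and the picture changes. Yessen \cite{Y} showed that the local dimension then varies along the spectrum. He also showed that the spectrum, although of zero measure, has dimension one for a nonempty null set $\crit$ of parameters, which he described implicitly through stable manifolds. He conjectured that the line of initial conditions is always transversal to the center-stable manifolds of the trace map, and that the dimension is analytic in the parameters.

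Mei and Yessen \cite{MY} extended this analysis to other substitutions. Fillman, Takahashi and Yessen \cite{FTY} proved the transversality conjecture. Together with \cite[Proposition 3.2]{Y}, this shows that the box-counting and Hausdorff dimensions always agree. The measure of the $\epsilon$-neighborhood is therefore known to be $\epsilon^{1-d+o(1)}$, which gives no rate of decay on $\crit$. Energies at which the invariant vanishes also occur in other mixed chains \cite{MD}, and in continuum models under the name of pseudo bands \cite{BJK,DFG,DEFGM}. In this paper we compute $\crit$, disprove the analyticity conjecture, and remove the $o(1)$ for all parameters. On $\crit$ we obtain an asymptotic formula with an explicit constant.

The main difficulty lies on $\crit$. There the neighborhood is dominated by energies at which the invariant tends to zero, so the trace map is not uniformly hyperbolic. We work instead with the comb domain of Marchenko and Ostrovskii \cite{MO}, and compute the heights of its slits uniformly in the gap label $m$. The factor $1/|m|$ that appears is familiar from the opening of a fixed gap in the weakly coupled diagonal model; see \cite{DG11} and the perturbative calculation in \cite{SM}.

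\section{The model and main results}

\subsection{The model}

Let $\Omega\subset\{a,b\}^{\Z}$ be the hull of the substitution $S:a\mapsto ab$, $b\mapsto a$. Put $\varphi=(1+\sqrt5)/2$. The letter $b$ has frequency $\alpha=\varphi^{-2}$. For $\omega\in\Omega$ define, on $\ell^2(\Z)$,
\[
(H_\omega u)_n=p_nu_{n-1}+p_{n+1}u_{n+1}+q_nu_n,\qquad
(p_n,q_n)=\begin{cases}(1,0),&\omega_n=a,\\(\p,\q),&\omega_n=b.\end{cases}
\]
The sign of $\p\neq0$ can be removed by a unitary conjugation, so we take $\p>0$. The spectrum $\Sigma=\Sigma_{(\p,\q)}$ does not depend on $\omega$. It is a Cantor set of zero Lebesgue measure unless $(\p,\q)=(1,0)$ \cite[Theorem 2.1]{Y}. (We use the numbering of the arXiv version of \cite{Y}.) Set
\[
\crit=\{(\p,\q)\ne(1,0):\hdim\Sigma_{(\p,\q)}=1\}.
\]
We shall use the functions
\begin{equation}\label{eq:V}
V(E)=\frac{\q(\p^2-1)E+\q^2+(\p^2-1)^2}{4\p^2},\qquad
D(v)=\hdim\Sigma_{(1,2\sqrt v)}\quad(v\ge0).
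\end{equation}
The first is the Fricke--Vogt invariant at energy $E$. The second is analytic and nonconstant on $(0,\infty)$; see (F3) below.

\subsection{Main results}

We write $A\asymp B$ if $A/B$ lies between two positive constants, and $A\sim B$ if $A/B\to1$. Let
\[
\q_*(\p)=\p^{-\alpha}|\p^2-1|.
\]
Our first result sharpens \cite[Theorem 2.3]{Y}.

\begin{thm}\label{thm:curve}
The following statements hold.
\begin{enumerate}[i.]
\item For every compact $Q\subset(0,\infty)\times\R$ there is $C$ such that, on $Q$,
\[
C^{-1}\bigl||\q|-\q_*(\p)\bigr|\le1-\hdim\Sigma_{(\p,\q)}\le C\bigl||\q|-\q_*(\p)\bigr|.
\]
In particular, $\crit=\{(\p,\q):\p\ne1,\ |\q|=\q_*(\p)\}$.
\item On $\crit$, the only point of $\Sigma$ with local dimension one is $\pm(\p^\alpha+\p^{-\alpha})$, with the sign of $\q(1-\p^2)$.
\item For every $\p\ne1$, the function $\q\mapsto\hdim\Sigma_{(\p,\q)}$ is not differentiable at $\pm\q_*(\p)$. For all but countably many $\p$, it is not differentiable at $0$ either.
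\end{enumerate}
\end{thm}

\begin{rem}
Conjecture 4.2 of \cite{Y} asserts that the dimension is analytic along every analytic curve of parameters avoiding $(1,0)$ and $\p=0$. By iii it is false, and it remains false if the curve also avoids $\crit$.
\end{rem}

The next two theorems refine the equality of box-counting and Hausdorff dimensions. Together they cover all $(\p,\q)\neq(1,0)$. Denote the closed $\epsilon$-neighborhood of $A\subset\R$ by $A^{(\epsilon)}$.

\begin{thm}\label{thm:off}
Let $(\p,\q)\notin\crit\cup\{(1,0)\}$ and $d=\hdim\Sigma$. As $\epsilon\downarrow0$,
\[
\Leb\Sigma^{(\epsilon)}\asymp\epsilon^{1-d}\bigl(\log\tfrac1\epsilon\bigr)^{-d/\mu}.
\]
Here $\mu=\infty$ if $\p=1$ or $\q=0$. Otherwise $\mu$ is finite, and is the largest order of a zero of $d-D$ in $V(\Sigma)$. For Lebesgue almost every $(\p,\q)$ we have $\mu=1$.
\end{thm}

\begin{thm}\label{thm:on}
For every $(\p,\q)\in\crit$,
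\[
\lim_{\epsilon\downarrow0}\ (\log\epsilon)^2\,\Leb\Sigma^{(\epsilon)}=\frac{\pi^4\,\p^{2+\alpha}}{2(\p^2-1)^2}.
\]
\end{thm}

Thus the Minkowski content of the spectrum in its own dimension vanishes exactly when the potential and the hopping are both modulated.

\section{Proof of main results}

The transfer matrices acting on $(p_nu_n,u_{n-1})^{\mathrm T}$ are
\[
T_a=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
T_b=\begin{pmatrix}(E-\q)/\p&-\p\\1/\p&0\end{pmatrix}.
\]
Let $\widehat T_0=T_b$, $\widehat T_1=T_a$ and $\widehat T_{j+1}=\widehat T_{j-1}\widehat T_j$. Then $\widehat T_j$ is the transfer matrix over the word $S^j(b)$, whose length is the Fibonacci number $F_j$, with $F_0=F_1=1$. The half-traces $x_j$ of $\widehat T_j$ satisfy $(x_{j+1},x_j,x_{j-1})=f^j(\gamma(E))$, where
\[
f(x,y,z)=(2xy-z,x,y),\qquad
\gamma(E)=\Bigl(\frac E2,\frac{E-\q}{2\p},\frac{1+\p^2}{2\p}\Bigr).
\]
Up to a shift of $E$ and the sign of $\q$, this is the line used in \cite{Y}. The map $f$ preserves $I=x^2+y^2+z^2-2xyz-1$, and $I(\gamma(E))=V(E)$. Put $S_v=\{I=v\}$. We use the following known facts.

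\begin{enumerate}[(F1)]
\item $E\in\Sigma$ if and only if $\gamma(E)$ has a bounded forward orbit. These orbits are bounded uniformly in $E\in\Sigma$, and the Lyapunov exponent vanishes on $\Sigma$ \cite[Section 3.1]{Y}.
\item For $v>0$, the points of $S_v$ with bounded full orbit form a transitive, locally maximal hyperbolic Cantor set $\Omega_v$. The points with bounded forward orbit form its stable set, and its unstable slices have dimension $D(v)$ \cite{Cas,DG09,Can,DGY}. As $v$ varies, the stable manifolds sweep out smooth center-stable manifolds, which form a lamination transversal to the surfaces $S_v$ \cite{Y2}.
\item On $(0,\infty)$ the function $D$ is analytic with values in $(0,1)$ \cite{Can}, and $1-D(v)\asymp\sqrt v$ as $v\downarrow0$ \cite[Theorem 1.1]{DG11}. The local Hausdorff dimension of $\Sigma$ at $E$ is $D(V(E))$ \cite[Section 3.2]{Y}. Hence
\begin{equation}\label{eq:max}
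\hdim\Sigma=\max_{E\in\Sigma}D(V(E)).
\end{equation}
\item For $(\p,\q)\ne(1,0)$, the line $\gamma$ is transversal to the center-stable manifolds \cite[Theorem 2.1]{FTY}.
\end{enumerate}

Conjugation by $(-1)^n$ gives $\Sigma_{(\p,-\q)}=-\Sigma_{(\p,\q)}$. So when $\q(\p^2-1)\ne0$ we may and do assume that $t:=(1-\p^2)/\q$ is positive. Then
\begin{equation}\label{eq:beta}
V(E)=\beta(E_0-E),\qquad E_0=t+t^{-1},\qquad\beta=\frac{|\q|\,|\p^2-1|}{4\p^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:curve}}

We locate the edge of the spectrum by a ground state factorization.

\begin{lem}\label{lem:edge}
Let $P=\max(\p,1/\p)$ and $\Delta=\frac12\p^{\alpha-1}\bigl||\q|-\q_*(\p)\bigr|$. Then
\[
P^{-2}\Delta^2\le\min_{\Sigma}V\le P^2\Delta^2.
\]
\end{lem}

\begin{proof}
If $\p=1$ or $\q=0$, then $V\equiv\Delta^2$. Otherwise put $(Zu)_n=u_n-t^{-1}p_{n+1}u_{n+1}$. For both letters we have $t+p_n^2/t=E_0-q_n$. Therefore
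\[
E_0-H_\omega=tZ^*Z.
\]
Choose the element of the hull for which $\omega_n=b$ exactly when $\lfloor n\alpha\rfloor-\lfloor(n-1)\alpha\rfloor=1$. Let $w_n=\p^{\{n\alpha\}}$, where braces denote the fractional part. Then $p_{n+1}=\p^\alpha w_n/w_{n+1}$. If $W$ is multiplication by $w_n$ and $(\mathsf Su)_n=u_{n+1}$, it follows that
\[
Z=W(1-\tau\mathsf S)W^{-1},\qquad\tau=\p^\alpha/t=|\q|/\q_*(\p).
\]
Now $\|W\|\,\|W^{-1}\|\le P$ and $\inf_{\|u\|=1}\|(1-\tau\mathsf S)u\|=|1-\tau|$. By \eqref{eq:beta}, $\min_\Sigma V=\beta t\inf_{\|u\|=1}\|Zu\|^2$. Since $\beta t(1-\tau)^2=\Delta^2$, the lemma follows.
\end{proof}

\subsubsection{Proof of i and ii}

For parameters in $Q$, the sets $V(\Sigma)$ lie in a fixed interval $[0,v_1]$. On this interval $1-D(v)\asymp\sqrt v$ by (F3). Hence \eqref{eq:max} and Lemma \ref{lem:edge} give i. On $\crit$ we have $t=\p^\alpha$ and $\min_\Sigma V=0$. So the only zero of $V$, namely $E_0=\p^\alpha+\p^{-\alpha}$, belongs to $\Sigma$. By (F3), this gives ii.

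\subsubsection{Proof of iii}

At $\pm\q_*(\p)$ the dimension is maximal, so its derivative would have to vanish. The lower bound in i rules this out.

Next let $\p\ne1$ and $v_0=(\p^2-1)^2/4\p^2$. The set $\Sigma_{(\p,0)}$ is symmetric; let $e>0$ be its maximum. Its Hausdorff distance from $\Sigma_{(\p,\q)}$ is at most $|\q|$. Taylor expansion in \eqref{eq:max} gives
\[
\hdim\Sigma_{(\p,\q)}=D(v_0)+\frac{e\,|\p^2-1|\,|D'(v_0)|}{4\p^2}\,|\q|+O(\q^2).
\]
Since $D'$ has at most countably many zeros, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm:off}}

Let $\Cov(A,\epsilon)$ be the least number of sets of diameter at most $\epsilon$ that cover $A$. For bounded $A\subset\R$ we have $\Leb A^{(\epsilon)}\asymp\epsilon\Cov(A,\epsilon)$. We first show that the invariant can be frozen on windows of length $1/\log(1/\epsilon)$ at the cost of a bounded factor.

\begin{lem}\label{lem:local}
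Let $(\p,\q)\ne(1,0)$, and let $\Sigma'\subset\Sigma$ be a compact set on which $V>0$. Uniformly in $E\in\Sigma'$, in small $\epsilon$, and in $\epsilon\le r\le1/\log(1/\epsilon)$,
\[
\Cov(\Sigma\cap[E-r,E+r],\epsilon)\asymp(r/\epsilon)^{D(V(E))}.
\]
\end{lem}

\begin{proof}
By compactness it is enough to work near one point $E_*\in\Sigma'$. Put $v_*=V(E_*)$. For large $N$, the point $f^N\gamma(E_*)$ lies on the local stable manifold of a nearby point $\xi_*\in\Omega_{v_*}$. Fix a Markov partition, and let $\Lambda$ be a small cylinder around $\xi_*$ in $\Omega_{v_*}\cap W^{\mathrm u}_{\mathrm{loc}}(\xi_*)$. For $v$ near $v_*$ let $\chi_v:\Omega_{v_*}\to\Omega_v$ be the conjugacy. Put $\rho_v(\xi,\eta)=\|\chi_v\xi-\chi_v\eta\|$ for $\xi,\eta\in\Lambda$.

We use three standard properties of a smooth family of surface horseshoes \cite[Chapter 4 and Appendix 1]{PT}, \cite{Man}. They express bounded distortion, the Gibbs property, and the Lipschitz continuity of stable holonomies. All constants are uniform for $v$ near $v_*$.
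\begin{enumerate}[(a)]
\item If the forward itineraries of $\xi$ and $\eta$ first differ at time $n$, then $\rho_v(\xi,\eta)\asymp\|Df^n|_{E^{\mathrm u}(\chi_v\xi)}\|^{-1}$. The function $\log\|Df|_{E^{\mathrm u}}\|\circ\chi_v$ is Lipschitz in $v$ in the supremum norm.
\item $(\Lambda,\rho_v)$ is Ahlfors regular: it carries a measure giving mass $\asymp r^{D(v)}$ to each ball of small radius $r$.
\item The distance from a point of $W^{\mathrm s}_{\mathrm{loc}}(\chi_v\xi)$ to $W^{\mathrm s}_{\mathrm{loc}}(\chi_v\eta)$ is $\asymp\rho_v(\xi,\eta)$.
\end{enumerate}

Let $W_\xi=\bigcup_vW^{\mathrm s}_{\mathrm{loc}}(\chi_v\xi)$. By (F4), for each $\xi\in\Lambda$ there is a unique $E(\xi)$ near $E_*$ with $f^N\gamma(E(\xi))\in W_\xi$. These energies fill a neighborhood of $E_*$ in $\Sigma$. Indeed, let $E\in\Sigma$ be near $E_*$. If $N$ was chosen large, the uniform bound in (F1) forces the orbit of $f^N\gamma(E)$ to stay close to $\Omega_{V(E)}$. Local maximality then puts $f^N\gamma(E)$ on some $W_\xi$.

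The surfaces $W_\eta$ are uniformly transversal to the curve $f^N\gamma$ and to the level surfaces. Measure the distance from $f^N\gamma(E(\xi))$ to $W_\eta$ along each of them, as in \cite[Lemma 3.3]{Y}. By (c), this gives
\begin{equation}\label{eq:metric}
|E(\xi)-E(\eta)|\asymp\rho_{V(E(\xi))}(\xi,\eta).
\end{equation}

Now let $E=E(\xi_1)$, $v=V(E)$ and $A=\{\xi:|E(\xi)-E|\le r\}$. By \eqref{eq:metric}, $A$ lies between two $\rho_v$-balls about $\xi_1$ of radii $\asymp r$. Take $\xi,\eta\in A$ and put $v'=V(E(\xi))$, so that $|v-v'|\le Cr$. By (a), the ratio of $\rho_v(\xi,\eta)$ and $\rho_{v'}(\xi,\eta)$, in either order, is at most $Ce^{Cnr}$. If either distance is at least $\epsilon$, then $n\le C\log(1/\epsilon)$, and the ratio is bounded. Hence
\[
|E(\xi)-E(\eta)|+\epsilon\asymp\rho_v(\xi,\eta)+\epsilon\qquad(\xi,\eta\in A).
\]
The lemma now follows from (b).
\end{proof}

If $V$ is constant, then \eqref{eq:metric} and (b) show that $\Sigma$ is a finite union of Ahlfors regular sets of dimension $d$. This is the familiar case $\mu=\infty$.

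Suppose that $V$ is not constant. By Lemma \ref{lem:edge}, $V>0$ on $\Sigma$. So the analytic function $g=d-D\circ V$ has finitely many zeros in $\Sigma$. By \eqref{eq:max} it has at least one, and $g\ge0$ on $\Sigma$. Put $r=1/\log(1/\epsilon)$, and let $\mathcal E$ be a maximal $r$-separated subset of $\Sigma$ containing these zeros. Lemma \ref{lem:local} gives
\begin{equation}\label{eq:sum}
\Cov(\Sigma,\epsilon)\asymp(r/\epsilon)^d\sum_{E\in\mathcal E}e^{-g(E)\log(r/\epsilon)},\qquad\log(r/\epsilon)\sim1/r.
\end{equation}

Let $E_*\in\Sigma$ be a zero of order $\mu'$, so that $g(E)\asymp|E-E_*|^{\mu'}$ for nearby $E\in\Sigma$. Put $R_1=1/\log(1/r)$. Apply Lemma \ref{lem:local} again, with $r$ in place of $\epsilon$. It shows that, for $r\le R\le R_1$, there are $\asymp(R/r)^d$ points of $\mathcal E$ within $R$ of $E_*$. Now sum over dyadic annuli, starting at radius $r^{1/\mu'}$. The points within $R_1$ of $E_*$ contribute $\asymp(r^{1/\mu'}/r)^d$ to the sum in \eqref{eq:sum}.

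The points farther than $R_1$ from every zero contribute at most $Cr^{-1}e^{-cR_1^\mu/r}=o(1)$. Therefore $\Cov(\Sigma,\epsilon)\asymp\epsilon^{-d}r^{d/\mu}$, as claimed.

Finally, suppose $1<\mu<\infty$. Then $\gamma$ meets the stable set of $\Omega_v$ for one of the countably many zeros $v$ of $D'$. This stable set has zero area in $S_v$, since $D(v)<1$. The parameters are recovered from the intersection point $(x,y,z)$, where $z>1$, by the smooth formulas $\p=z\pm\sqrt{z^2-1}$ and $\q=2(x-\p y)$. Hence such parameters form a null set.\qed

\subsection{Proof of Theorem \ref{thm:on}}

Fix $(\p,\q)\in\crit$. We use the variable $s=E_0-E$, so that $V=\beta s$. The spectrum becomes $X=E_0-\Sigma$, with $\min X=0$. Let $L(s)$ be the Lyapunov exponent. Let $k(s)$ be $\pi$ times the density of states measure of $[E_0-s,\infty)$. The function $k$ is continuous and nondecreasing, and it is positive exactly for $s>0$.

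Put $k_m=\pi\{m\alpha\}$. For $m\ne0$ let $G_m$ be the interior of $k^{-1}(k_m)$, and let $h_m$ be the maximum of $L$ on $k^{-1}(k_m)$. By gap labelling \cite{BBG,DFZ}, every bounded gap of $X$ is one of the $G_m$. Since $\alpha$ is badly approximable,
\begin{equation}\label{eq:dioph}
|k_m-k_{m'}|\ge c/|m-m'|\quad(m\ne m'),\qquad\text{and in particular }k_m\ge c/|m|.
\end{equation}

By (F1) and the Thouless formula, $L$ is the Green function of $\C\setminus X$ with pole at infinity, and $dk/\pi$ is the equilibrium measure. The comb representation \cite{MO,EY} then states that $\Theta=k+iL$ is the continuous boundary value of a conformal map of the upper half-plane $\C_+$ onto
\[
\mathcal C=\{0<\Re z<\pi,\ \Im z>0\}\setminus\bigcup_{m\ne0}\bigl(k_m+i(0,h_m]\bigr).
\]
Moreover, $\Re\Theta'$ is the Poisson integral of $dk$, so it is positive. We write $\Phi=\Theta^{-1}$.

We first compute the heights $h_m$, then convert them into gap lengths, and finally add up the gaps.

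\subsubsection{Rotation numbers and traces}

A lift of a matrix in $\mathrm{SL}(2,\R)$ is a lift $g:\R\to\R$ of its action on the arguments of vectors. Write $\rot g=\lim g^n(0)/n$, and let $x(g)$ be the half-trace of the matrix. We recall three elementary facts. If $\rot g\notin\pi\Z$, then $x(g)=\cos\rot g$. If $\rot g=\pi l$ with $l\in\Z$, then $(-1)^lx(g)\ge1$. Finally, $|\rot(gh)-\rot g-\rot h|\le\pi$.

\begin{lem}\label{lem:defect}
If $I(x(g),x(h),x(gh))=\delta^4$ with $0<\delta<1/10$, then
\[
|\rot(gh)-\rot g-\rot h|\le5\delta.
\]
\end{lem}

\begin{proof}
We must bound the sum of the rotation numbers of $g$, $h$ and $(gh)^{-1}$. These three lifts may be permuted cyclically.

Suppose first that $|\sin\rot g|\ge\delta$. After a conjugation, $g$ is the translation by $\theta=\rot g$. Write $h$ as the translation by some $\vartheta$, composed with the natural lift of a positive definite matrix with eigenvalues $e^{\pm r}$, $r\geq 0$. The half-traces are $\cos\theta$, $\cosh r\cos\vartheta$ and $\cosh r\cos(\theta+\vartheta)$. Hence $\delta^4=\sin^2\theta\sinh^2r$, and $r\le\delta$. The positive definite matrix moves arguments by at most $r$. So $\rot h$ and $\rot(gh)$ are within $\delta$ of $\vartheta$ and $\theta+\vartheta$, respectively.

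In the remaining case, the three rotation numbers are within $\pi\delta/2$ of points $\pi l_1,\pi l_2,\pi l_3$ of $\pi\Z$. Here $l_1+l_2+l_3\in\{0,\pm1\}$. If this sum were odd, the half-traces would have negative product, and each would have square at least $1-\delta^2$. This would give $I>1$. So the sum is zero.
\end{proof}

From now on $s>0$ is small and $\delta=V^{1/4}$. Lift $T_a$ and $T_b$ so that $\pi/2\mapsto\pi$. Let $r_j$ be the rotation number of the induced lift of $\widehat T_j$. By Sturm oscillation theory \cite[Chapter 4]{Tes}, $r_j/F_j\to k=k(s)$.

At $s=0$, the vector $(t,1)^{\mathrm T}$ is an eigenvector of $T_a$ and $T_b$, with eigenvalues $\p^\alpha$ and $\p^{\alpha-1}$. Both matrices are hyperbolic, and both lifts fix the argument of this vector. Thus $r_0=r_1=0$ for small $s$. We claim that
\begin{equation}\label{eq:rot}
r_j=kF_j+O(\delta)\qquad(j\ge0),
\end{equation}
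with an absolute constant. Put $e_j=r_j-kF_j$ and $u_j=e_{j+1}+e_j/\varphi$. By Lemma \ref{lem:defect}, $u_j=\varphi u_{j-1}+O(\delta)$. Since $u_j=o(\varphi^j)$, this forces $u_j=O(\delta)$. Now $e_0=u_0/\varphi$ and $e_{j+1}=-e_j/\varphi+u_j$, which proves \eqref{eq:rot}.

Fix a label $m\ne0$. We have $\alpha F_j=F_{j-2}+(-\varphi)^{-j-1}$, where $F_{-2}=1$ and $F_{-1}=0$. Hence $k_mF_j=\pi l_j+\pi m(-\varphi)^{-j-1}$, for integers satisfying $l_{j+1}=l_j+l_{j-1}$. Put
\[
\theta_j=r_j-\pi l_j,\qquad\tilde x_j=(-1)^{l_j}x_j,\qquad y_j=2(1-\tilde x_j).
\]
The $\tilde x_j$ obey the same recursion as the $x_j$, with the same invariant. Thus
\begin{align}
\theta_j&=(k-k_m)F_j+\pi m(-\varphi)^{-j-1}+O(\delta),\label{eq:theta}\\
y_{j+1}&=2y_j+2y_{j-1}-y_{j-2}-y_jy_{j-1},\label{eq:rec}\\
4V&=(y_{j+1}-y_j+y_{j-1})^2-4y_{j+1}y_{j-1}+y_{j+1}y_jy_{j-1}.\label{eq:inv}
\end{align}

\begin{lem}\label{lem:trace}
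Consider a sequence of triples $(s,m,n)$ such that $s\downarrow0$, the quantity $|m|\,|k(s)-k_m|/\delta^2$ is bounded, and $\pi m(-\varphi)^{-n-1}/\delta\to\sigma\in\R\setminus\{0\}$. Along a subsequence, the limit
\[
B=-\lim\frac{y_{n+1}-3y_n+y_{n-1}}{10\,\delta^2}
\]
exists, and the following statements hold.
\begin{enumerate}[(a)]
\item $(\pi mL(s))^2/V\to\max(1-5B^2,0)$.
\item If $5B^2<1$, then eventually $s\in G_m$.
\item If $|m|\,|k(s)-k_m|/\delta^2\ge R_0$, where $R_0$ is an absolute constant, then $B\ne0$ and eventually $B$ has the sign of $\sigma(k(s)-k_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $n\to\infty$. Put $\nu=\varphi^{n+1}/(\sqrt5\,\delta)$. Then $F_{n+j}/\delta\sim\nu\varphi^j$ for fixed $j$, and
\begin{equation}\label{eq:nu}
\sqrt5\,\nu|\sigma|\sim\pi|m|/\delta^2.
\end{equation}
We may therefore assume that $\nu(k-k_m)\to U\in\R$.

By \eqref{eq:theta}, $\theta_{n+j}/\delta$ is bounded for each fixed $j\in\Z$. If $j$ is sufficiently negative, then $\theta_{n+j}$ is also nonzero, so that $y_{n+j}\sim\theta_{n+j}^2$. It follows from \eqref{eq:rec} that $y_{n+j}/\delta^2$ is bounded for every fixed $j$. Pass to a subsequence along which these quantities converge to limits $Y_j$.

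The limits solve the linear part of \eqref{eq:rec}, whose characteristic roots are $\varphi^{\pm2}$ and $-1$. Using also \eqref{eq:inv}, we get
\[
Y_j=A\varphi^{2j}+2B(-1)^j+\Gamma\varphi^{-2j},\qquad5(B^2-A\Gamma)=1.
\]
Here $Y_{j+1}-3Y_j+Y_{j-1}=-10(-1)^jB$, so $B$ is the limit in the statement. Write $x^\pm=\max(\pm x,0)$. Since $\theta_i=0$ implies $y_i\le0$, equation \eqref{eq:theta} gives
\begin{equation}\label{eq:Y}
(Y_j^+)^{1/2}=|U\varphi^j+\sigma(-\varphi)^{-j}|+O(1)\qquad(j\in\Z),
\end{equation}
with an absolute constant. Letting $j\to-\infty$, we find that $\Gamma=\sigma^2$.

To prove (c), note that $|U\sigma|\ge\pi R_0/\sqrt5$ by \eqref{eq:nu}. Take the three smallest $j$ with $|U|\varphi^j\ge2|\sigma|\varphi^{-j}$. If $R_0$ is large, then \eqref{eq:Y} gives $Y_j=(U\varphi^j+\sigma(-\varphi)^{-j})^2+O(|U\sigma|^{1/2})$ for these $j$. Hence $B=U\sigma+O(|U\sigma|^{1/2})$, and (c) follows.

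To prove (a), define $\ell_i\ge0$ by $\cosh\ell_i=\max(1,|x_i|)$. Then $\ell_i/F_i\to L$. On the spectrum this follows from (F1). Off the spectrum the cocycle is uniformly hyperbolic (see \cite{DFZ}), and the square of $S^i(b)$ occurs in the Fibonacci sequence for $i\ge1$. So $\|\widehat T_i^2\|\ge c\|\widehat T_i\|^2$, and the Cayley--Hamilton theorem gives $|x_i|\asymp\|\widehat T_i\|$ for large $i$.

Solving the equation of the invariant, we have
\begin{equation}\label{eq:root}
\tilde x_{i+1}=\tilde x_i\tilde x_{i-1}\pm\sqrt{V+(\tilde x_i^2-1)(\tilde x_{i-1}^2-1)}.
\end{equation}
Thus $\cosh\ell_{i+1}\le\cosh(\ell_i+\ell_{i-1})+\delta^2$, and so $\ell_{i+1}\le\ell_i+\ell_{i-1}+2\delta$. Since $F_{i+1}+F_i/\varphi=\varphi^{i+1}$, iteration gives
\begin{equation}\label{eq:L}
L\varphi^{i+1}\le\ell_{i+1}+\ell_i/\varphi+C\delta.
\end{equation}
Now $\ell_{n+j}/\delta\to(Y_j^-)^{1/2}$. Take $i=n+j$ in \eqref{eq:L}, pass to the limit, and then let $j\to\infty$. The result is $\limsup\nu L\le(A^-)^{1/2}$.

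Suppose that $A<0$. For large fixed $j$, we eventually have $1<\tilde x_{i-1}<\tilde x_i<\tilde x_{i+1}$ at $i=n+j$. The trace recursion preserves these inequalities and selects the plus sign in \eqref{eq:root} at all later steps. Hence $\ell_{i+2}\ge\ell_{i+1}+\ell_i$ for $i\geq n+j$. This gives $L\varphi^{i+1}\ge\ell_{i+1}+\ell_i/\varphi$, the counterpart of \eqref{eq:L}. In all cases, therefore, $\nu L\to(A^-)^{1/2}$. Since $-5A\sigma^2=1-5B^2$, statement (a) follows from \eqref{eq:nu}.

Finally, if $5B^2<1$, then $A<0$. We have just seen that $\tilde x_i>1$ for all $i\ge n+j$, so $\theta_i\in\pi\Z$ for these $i$. The first two of these numbers are small, hence zero. By Lemma \ref{lem:defect}, all of them are zero. So $k(s)=k_m$ by \eqref{eq:theta}. As $L(s)>0$, this proves (b).
\end{proof}

Applying (a) to points of $G_m$, we obtain
\begin{equation}\label{eq:upper}
h_m\le(1+o(1))\max_{k(s)=k_m}\frac{\sqrt{\beta s}}{\pi|m|}\qquad\text{as }k_m\to0.
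\end{equation}
In particular $h_m=o(1/|m|)$, and $h_m=o(k_m)$ by \eqref{eq:dioph}.

\subsubsection{The shape of the comb}

We regard the left wall of $\mathcal C$ as a slit with label $0$ and infinite height.

\begin{lem}\label{lem:blow}
Let $\kappa_i\ge0$ and $\rho_i>0$ tend to zero, and put $\mathcal C_i=(\mathcal C-\kappa_i)/\rho_i$. Suppose that over every bounded interval the heights of the slits of $\mathcal C_i$ tend to zero uniformly, with at most one exception. The exceptional slit, if present, has base tending to $x_*\in\R$ and height tending to $h\in(0,\infty]$. Define a conformal map $\Psi$ onto $\C_+$ by
\[
\Psi(z)=\begin{cases}
z\ \text{ on }\C_+,&\text{if there is no exception},\\
\sqrt{(z-x_*)^2+h^2}\ \text{ on the slit half-plane},&\text{if }h<\infty,\\
\pm(z-x_*)^2\ \text{ on }\C_+\cap\{\pm(\Re z-x_*)>0\},&\text{if }h=\infty.
\end{cases}
\]
In the last case either side may be chosen, unless the slit is the wall.

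Then there are increasing affine maps $\mathfrak a_i$ such that $\Phi_i(z)=\mathfrak a_i(\Phi(\kappa_i+\rho_iz))$ converges to $\Psi$ locally uniformly. Moreover, $\Re\Phi_i^{-1}\to\Re\Psi^{-1}$ locally uniformly on $\R$. On each side belonging to the domain of $\Psi$, the rescaled endpoint of the exceptional gap converges to $\Psi(x_*\pm0)$.
\end{lem}

\begin{proof}
Fix $z_0$ in the domain of $\Psi$, and choose $\mathfrak a_i$ so that $\Phi_i(z_0)=\Psi(z_0)$. By Carath\'eodory's kernel theorem, every subsequential limit of $\Phi_i^{-1}$ has the form $\Psi^{-1}\circ g$, where $g$ is an automorphism of $\C_+$ fixing $\Psi(z_0)$. The derivative of this limit has nonnegative real part. It is therefore $O(1/\Im s)$ near each real point. Above a real pole of $g$, it would grow at least like $(\Im s)^{-3/2}$. So $g$ is affine, and hence is the identity.

The maps $\Phi_i^{-1}$ are Herglotz functions, so their boundary values converge as distributions. Their real parts are monotone on $\R$, and the limit is continuous. Thus the real parts converge locally uniformly.

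Since $\Re\Psi^{-1}$ is strictly increasing off the image of the slit, the exceptional gap is in the limit no larger than that image. By Schwarz reflection, $\Phi_i\to\Psi$ also on each open side of the slit. So the gap is no smaller either.
\end{proof}

Since $h_m=o(k_m)$, the lemma applies at the corner $\kappa_i=0$, with $\Psi(z)=z^2$. Taking $\rho_i=k(s')$, we find that for $s,s'\downarrow0$,
\begin{equation}\label{eq:reg}
k(s)/k(s')\to u\in(0,\infty)\quad\Longrightarrow\quad s/s'\to u^2.
\end{equation}
Consequently $s=k(s)^{2+o(1)}$. Also, $V$ is asymptotically constant on any interval on which $k$ is asymptotically constant, in the sense of ratios.

\begin{prop}\label{prop:height}
Let $V_m$ be the value of $V$ at any point of $k^{-1}(k_m)$. Then
\[
h_m\sim\frac{\sqrt{V_m}}{\pi|m|}\qquad\text{as }k_m\to0.
\]
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:upper} and \eqref{eq:reg}. For the lower bound, take any sequence of labels with $k_m\to0$. Choose $s_\pm$ with $k(s_\pm)=k_m\pm2R_0\sqrt{V_m}/|m|$. By \eqref{eq:dioph} and \eqref{eq:reg}, $V\sim V_m$ uniformly on $[s_-,s_+]$. After passing to a subsequence, choose $n=n(m)$ so that $\pi m(-\varphi)^{-n-1}V_m^{-1/4}$ has a finite nonzero limit.

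By Lemma \ref{lem:trace}(c), the continuous function $y_{n+1}-3y_n+y_{n-1}$ of $s$ eventually has opposite signs at $s_-$ and $s_+$. Apply the lemma at one of its zeros in between. There $B=0$. So by (b) and (a), this point lies in $G_m$ and satisfies $L\sim\sqrt{V_m}/(\pi|m|)$.
\end{proof}

\subsubsection{Lengths of gaps}

The points $k_m$ with $|m|\le M$ cut $[0,\pi]$ into intervals, which we call \emph{$M$-cells}. Since $\alpha$ is badly approximable, they have length $\asymp1/M$. For a cell $J$, let $\widehat J$ be the closure of the preimage of its interior under $k$. This is an interval with endpoints in $X$. We write $|\cdot|$ for length, and put $c_0=4/\pi^2$. Call a cell $J$ \emph{$\zeta$-admissible} if $J\subset[0,\zeta]$ and $|J|\le\zeta\min J$.

\begin{prop}\label{prop:step}
There is an absolute constant $C_0$ with the following property. For every integer $K\ge2$ there is $\zeta>0$ such that, for every $M$, every $\zeta$-admissible $M$-cell $J$ and every $s\in\widehat J$,
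\begin{equation}\label{eq:step}
\Biggl|\sum_{\substack{M<|m|\le KM\\k_m\in J}}\frac{|G_m|}{|\widehat J|}-c_0\sqrt{\beta s}\,\log K\Biggr|\le C_0\sqrt{\beta s}.
\end{equation}
Moreover, every $KM$-cell $J'\subset J$ satisfies $|\widehat{J'}|\le C_0|\widehat J|/K$.
\end{prop}

\begin{proof}
Fix $K$, and take any sequence of admissible cells with $\zeta\to0$. It is enough to prove both bounds along a subsequence. By \eqref{eq:reg}, $V$ is asymptotically constant while $k$ stays within $O(|J|)$ of $J$.

\emph{The scale of the cell.} Rescale $J$ to $[0,1]$. A slit at bounded distance now has height $O(\sqrt V M/|m|)$. This tends to zero unless $|m|=o(M)$. By \eqref{eq:dioph}, at most one such label occurs at bounded distance, and its base is not in $(0,1)$. So Lemma \ref{lem:blow} applies along a subsequence, with $x_*\notin(0,1)$.

Multiply $\Phi_i$ and $\Psi$ by a constant so that $\psi=\Psi'|_{(0,1)}$ has integral one. The rescaled length of $\widehat J$ then tends to one. In all three cases of the lemma, $\psi$ is positive, monotone and concave. Hence $\psi\le2$, which gives the bound for $|\widehat{J'}|$.

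\emph{The scale of a gap.} The sum in \eqref{eq:step} has $O(K)$ terms. We may assume that their rescaled bases converge to points $\xi_m$. These points lie in $(0,1)$ by \eqref{eq:dioph}. We claim that
\begin{equation}\label{eq:gap}
|G_m|/|\widehat J|\sim2\psi(\xi_m)\,h_m/|J|.
\end{equation}

Move the base of this slit to the origin. By Proposition \ref{prop:height}, its rescaled height $h=h_m/|J|$ is $\asymp\sqrt V$. Constants in this step may depend on $K$. Fix a small radius $r=r(K)$. By \eqref{eq:dioph}, a slit based at $x$ with $0<|x|\le r$ has label of modulus at least $cM/|x|$. Its height is therefore at most $Ch|x|$.

Let $v=\Im\Phi_i$, extended by zero to the slits. This function is continuous and subharmonic in the upper half-disc of radius $r$. It is nondecreasing on vertical lines, because $\Re\Phi_i'>0$. Hence its locally uniform convergence to $\Im\Psi$ is uniform on the closed half-disc.

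Remove the central slit $i(0,h]$ from the half-disc, and also from the sector $\{|z|<r,\ Ch<\arg z<\pi-Ch\}$. Let $v_1$ and $v_2$ be the harmonic functions on these two domains that equal $v$ on the circular arc and vanish on the rest of the boundary. The sector meets no other slit. So the maximum principle gives $v_2\le v\le v_1$ there.

Transplant $v_1$ by the map $z\mapsto\sqrt{z^2+h^2}$, which opens the slit and sends $2ih$ to $i\sqrt3\,h$. The transplanted functions vanish on the real axis and converge to $\Im\Psi$. By reflection, their derivatives converge near the origin. Thus $v_1(2ih)\sim\sqrt3\,h\,\psi(\xi_m)$.

For $v_2$, first open the sector by $z\mapsto i(z/i)^\lambda$, where $\lambda=1+O(h)$. Since $h^\lambda\sim h$, the same argument gives the same asymptotics. Therefore
\[
v(2ih)\sim\sqrt3\,h\,\psi(\xi_m).
\]
Now apply Lemma \ref{lem:blow} at the scale of this slit. The limit map is $\sqrt{z^2+1}$. Its gap has length $2$, and its imaginary part at $2i$ is $\sqrt3$. The rescaled length of $G_m$ is thus asymptotic to $2v(2ih)/\sqrt3$. This proves \eqref{eq:gap}.

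\emph{The sum over labels.} Let $g(k)=|J|^{-1}\psi((k-\min J)/|J|)$ in the interior of $J$, and let $g=0$ elsewhere on $\R/\pi\Z$. By \eqref{eq:gap} and Proposition \ref{prop:height}, the sum in \eqref{eq:step} equals
\[
(1+o(1))\,\frac{2\sqrt V}{\pi}\sum_{M<|m|\le KM}\frac{g(k_m)}{|m|}.
\]
The function $g$ is nonnegative, has mean $1/\pi$, and has variation $O(M)$. If $F$ is a Fibonacci number, the Denjoy--Koksma inequality shows that the sum of $g(k_m)$ over any $F$ consecutive labels is $F/\pi+O(M)$. For $N\ge M$, use blocks of length $F\asymp\sqrt{NM}$ to get
\[
\sum_{1\le|m|\le N}g(k_m)=\frac{2N}{\pi}+O(\sqrt{NM}).
\]
Partial summation gives $\sum_{M<|m|\le KM}g(k_m)/|m|=(2/\pi)\log K+O(1)$, with an absolute constant. This proves \eqref{eq:step}.
\end{proof}

\subsubsection{Completion of the proof}

Fix a small $\eta>0$. The constants in $O(\eta)$ below are absolute. Choose $K$ with $C_0\le\eta\log K$ and $C_0\le K^\eta$. Then choose $\zeta$ as in Proposition \ref{prop:step}. Decrease it so that, on $\widehat J$ for each admissible $J$, we have $\sqrt V\log K\le\eta$ and $V$ varies by a factor of at most $1+\eta$. From now on all levels $M$ are powers of $K$. Let $X_M$ be the union of $\widehat J$ over all $M$-cells $J$. It contains $X$.

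Subcells of admissible cells are admissible, and the maximal admissible cells tile a punctured right neighborhood of $0$. The parent of a maximal cell $J$ is not admissible. So near $0$ we have $|J|\asymp\min J$, and the level of $J$ is $M_J\asymp1/\min J$, with constants depending on $\eta$. By \eqref{eq:reg}, for $s\in\widehat J$ and $s\to0$,
\begin{equation}\label{eq:whitney}
|\widehat J|\asymp s,\qquad M_J=s^{-1/2+o(1)},
\end{equation}
and the two gaps adjacent to $\widehat J$ have length $o(s)$.

Iterate \eqref{eq:step} from level $M_J$ to level $M$. For $s\in\widehat J$ this gives
\[
\Leb(X_M\cap\widehat J)=|\widehat J|\exp\bigl(-(1+O(\eta))\,c_0\sqrt{\beta s}\,\log^+(M/M_J)\bigr).
\]
The formula also holds, trivially, when $M\le M_J$. By \eqref{eq:whitney}, $\sqrt s\log M_J\to0$. So we can fix a small right endpoint $s_1$ of one of the intervals $\widehat J$ such that, for every maximal cell with $\widehat J\subset[0,s_1]$ and for every $M$,
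\begin{equation}\label{eq:density}
\Leb(X_M\cap\widehat J)=(1+O(\eta))\int_{\widehat J}M^{-(1+O(\eta))c_0\sqrt{\beta s}}\,ds.
\end{equation}
We may also assume that the gap to the right of each such $\widehat J$ has length at most $\eta|\widehat J|$.

Now sum \eqref{eq:density} over these cells. The upper and lower bounds for the integrand decrease in $s$. So including the separating gaps in the integral costs a factor $1+O(\eta)$. A separating gap belongs to $X_M$ only if $M_J>M$. By \eqref{eq:whitney}, all such gaps lie in $[0,1/M]$ when $M$ is large. Since $\int_0^\infty e^{-x\sqrt s}\,ds=2/x^2$, we conclude that for large $M$,
\begin{equation}\label{eq:XM}
\Leb(X_M\cap[0,s_1])=(1+O(\eta))\,\frac{2}{c_0^2\beta(\log M)^2}.
\end{equation}

It remains to compare $X_M$ with neighborhoods of $X'=X\cap[0,s_1]$. Since $X_M$ is a union of $2M+1$ intervals,
\[
\Leb X'^{(\epsilon)}\le\Leb(X_M\cap[0,s_1])+2\epsilon(2M+1).
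\]
We use this bound with $M\asymp\epsilon^{-(1-\eta)}$.

For the lower bound, use the last assertion of Proposition \ref{prop:step}. An $M$-cell inside a maximal cell $J$ corresponds to an interval of length at most $|\widehat J|(M/M_J)^{-(1-\eta)}$. By \eqref{eq:whitney}, this is at most $CM^{-(1-\eta)}$, where $C$ depends on $\eta$. The other intervals making up $X_M\cap[0,s_1]$ lie in $[0,C/M]$. All these intervals have endpoints in $X'$. Hence $X_M\cap[0,s_1]\subset X'^{(\epsilon)}$ for a suitable $M\asymp\epsilon^{-1/(1-\eta)}$.

With \eqref{eq:XM}, the two bounds give, for all small $\epsilon$,
\[
\Leb X'^{(\epsilon)}=(1+O(\eta))\,\frac{2}{c_0^2\beta(\log\epsilon)^2}.
\]
By Lemma \ref{lem:local}, the $\epsilon$-neighborhood of $X\cap[s_1,\infty)$ has measure $O(\epsilon^c)$ for some $c>0$. Letting $\eta\to0$, we obtain
\[
\lim_{\epsilon\downarrow0}(\log\epsilon)^2\Leb\Sigma^{(\epsilon)}=\frac{2}{c_0^2\beta}=\frac{\pi^4}{8\beta}.
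\]
On $\crit$ we have $\beta=(\p^2-1)^2/(4\p^{2+\alpha})$. This completes the proof.\qed

\section{Concluding remarks and open problems}

In \cite[Section 4]{Y}, the analyticity conjecture is derived from a conjectured monotonicity of $D$. Theorem \ref{thm:curve} does not contradict monotonicity. The derivation breaks down in two places. On $\crit$ the minimum of $V$ over the spectrum reaches $0$, where $D$ is not differentiable. Across $\q=0$ that minimum moves from one end of the spectrum to the other. Our proofs use no information about the sign of $D'$. Whenever $D'$ has no zero in $V(\Sigma)$ and $\q(\p^2-1)\ne0$, Theorem \ref{thm:off} holds with $\mu=1$.

Theorem \ref{thm:off} gives the order of magnitude but no asymptotic constant. When $\mu=1$, we expect the normalized measure to oscillate periodically in $\log\log(1/\epsilon)$. We have not proved this. It would also be interesting to describe the crossover between Theorems \ref{thm:off} and \ref{thm:on} when $\bigl||\q|-\q_*(\p)\bigr|$ is of order $1/\log(1/\epsilon)$.

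Finally, the proof of Lemma \ref{lem:edge} applies to every Sturmian sequence, with $\alpha$ the frequency of $b$. The proof of Theorem \ref{thm:on}, in contrast, uses the arithmetic of the golden mean. For which frequencies does the same asymptotic formula hold?

\end{document}
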